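\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{\Alph{lemmaA}}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\GL}{GL_\ep}
\newcommand{\FO}{F_{\ep,\Omega}}
\newcommand{\Hd}{\dot H^1_{\diver=0}}
\newcommand{\phase}{e^{ih_\ex\phi_\ep^0}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}\ }

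\title[An elementary proof of Meissner metastability]{An elementary proof of the metastability of the Meissner state in the pinned three-dimensional Ginzburg--Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rom\'an has recently shown that the three-dimensional magnetic Ginzburg--Landau functional with pinning has a vortexless local minimizer for applied fields up to $\ep^{-\alpha}$, $\alpha<\frac14$, and that this minimizer is unique among those of small free energy. His proof rests on an $\ep$-level construction of vortex filaments. We give a short proof in which that construction is replaced by an algebraic identity for the supercurrent and the Sobolev inequality. The integrability required of the Meissner current drops from $p_0>\frac3{1-3\alpha}$ to $p_0>\frac3{1-\alpha}$. We also give a direct proof of uniqueness, valid for all critical points of small free energy.
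\end{abstract}

\maketitle

\section{Introduction}

A type-II superconductor in a weak magnetic field carries no vortices and is said to be in the Meissner state. If $\ep$ denotes the inverse of the Ginzburg--Landau parameter, vortices begin to lower the energy when the field reaches a value $H_{c_1}$ of order $|\log\ep|$. Creating one still requires crossing an energy barrier, so the Meissner state survives as a local minimizer well above $H_{c_1}$.

For three-dimensional samples with inhomogeneities, this metastability was proved by Rom\'an \cite{Rom26}. The obstacle is that a configuration of small energy may contain small vortex loops, whose interaction with the applied field has to be controlled. Our aim is to show that this can be done in a few lines, without locating the loops.

\subsection{The Ginzburg--Landau model with pinning}

Let $\Omega\subset\R^3$ be a bounded, simply connected domain of class $C^2$, with outer normal $\nu$. We consider
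\[
\GL(\uu,\A)=\frac12\int_\Omega\Big(|\nabla_\A\uu|^2+\frac1{2\ep^2}(a_\ep-|\uu|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-H_\ex|^2,
\]
where $\uu:\Omega\to\CC$, $\A:\R^3\to\R^3$ and $\nabla_\A=\nabla-i\A$. The pinning term $a_\ep$ is measurable and satisfies $b\le a_\ep\le1$ for a fixed $b\in(0,1)$. The applied field is $H_\ex=h_\ex H_{0,\ex}$, with $h_\ex\ge0$ and with $H_{0,\ex}\in L^\infty(\R^3,\R^3)$ fixed and divergence free.

A gauge transformation $(\uu,\A)\mapsto(\uu e^{i\Phi},\A+\nabla\Phi)$, with $\Phi\in H^2_\loc(\R^3)$, preserves $\GL$. It also preserves the supercurrent, the vorticity and the free energy in $\Omega$:
\begin{gather*}
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl\big(j(u,A)+A\big),\\
\FO(u,A)=\frac12\int_\Omega\Big(|\nabla_Au|^2+\frac1{2\ep^2}(1-|u|^2)^2+|\curl A|^2\Big).
\end{gather*}
Here $(\cdot,\cdot)$ is the real inner product of $\CC$. The vorticity is measured in the dual of $C_T^{0,1}(\Omega,\R^3)$, the space of Lipschitz vector fields $X$ with $X\times\nu=0$ on $\partial\Omega$.

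\subsection{A brief historical overview}

Vortexless local minimizers far above $H_{c_1}$ were constructed by Serfaty \cite{Ser99} in two dimensions for $a_\ep\equiv1$. Her approach was carried to three dimensions in \cite{Rom19a}, to two dimensions with pinning in \cite{DR26a}, and to the present setting in \cite{Rom26}. One minimizes $\GL$ under a smallness constraint on the free energy, and uses a vorticity estimate to show that the constraint is not saturated. In \cite{Rom26} this estimate comes from the vortex approximation of \cite{Rom19b}, combined with a degree bound on the faces of a grid and an interpolation between duals of H\"older spaces. A second vorticity estimate is used once the minimizer is known not to vanish. Global minimizers of the pinned model below $H_{c_1}$ are treated in \cite{DR26b,DRY26}.

A separate line of work studies the homogeneous equations directly in terms of the modulus and the superfluid velocity; see Bonnet, Chapman and Monneau \cite{BCM00} and Pan \cite{Pan18}. These variables are well suited to uniqueness, and we use them for that purpose, as do \cite{Ser99,Rom19a,Rom26}. They do not describe competitors that have zeros.

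Our way of handling such competitors is borrowed from the Gross--Pitaevskii equation. There it is standard to define the momentum by subtracting a gradient from $(iu,\nabla u)$, and the relation between $\operatorname{Re}u-1$, $|u|^2-1$ and $|u-1|^2$ underlies G\'erard's description of the energy space \cite{Ger06}. The closest analogue of our main estimate is the bound of Mari\c{s} \cite{Mar13} for the momentum of a field of small energy, which he proves by a regularization procedure.

\subsection{Main results}

We keep the setting of \cite{Rom26}. Fix $A_{0,\ex}\in H^1_\loc(\R^3,\R^3)$ with $\curl A_{0,\ex}=H_{0,\ex}$, and put $A_\ex=h_\ex A_{0,\ex}$. Configurations belong to $H^1(\Omega,\CC)\times[A_\ex+H_{\curl}]$, where
\[
H_{\curl}=\{A\in H^1_\loc(\R^3,\R^3):\curl A\in L^2(\R^3)\}.
\]
We let $\Hd$ be the space of divergence-free $A\in L^6(\R^3,\R^3)$ with $\nabla A\in L^2(\R^3)$. Its norm is $\|\nabla A\|_{L^2(\R^3)}=\|\curl A\|_{L^2(\R^3)}$, which controls $\|A\|_{L^6(\R^3)}$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and assume $\ep<1$. Positive constants $C,c$ depend only on the fixed data, and never on $\ep$, $h_\ex$ or the configuration.

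The pinning profile $\rho_\ep$ is the positive solution of
\begin{equation}\label{eq:rho}
-\Delta\rho_\ep=\ep^{-2}\rho_\ep(a_\ep-\rho_\ep^2)\quad\text{in }\Omega,\qquad\partial_\nu\rho_\ep=0\quad\text{on }\partial\Omega.
\end{equation}
Let $(A_\ep^0,\phi_\ep^0)$ be the minimizer of the coercive quadratic functional
\begin{equation}\label{eq:london}
\int_\Omega\rho_\ep^2|A-\nabla\phi|^2+\int_{\R^3}|\curl A-H_{0,\ex}|^2
\end{equation}
over $A\in A_{0,\ex}+\Hd$ and $\phi\in H^1(\Omega)$ of mean zero. The \emph{Meissner state} is $(\rho_\ep\phase,h_\ex A_\ep^0)$. To each configuration $(\uu,\A)$ we associate the pair $(u,A)$ defined by
\begin{equation}\label{eq:change}
(\uu,\A)=(\rho_\ep u\phase,A+h_\ex A_\ep^0).
\end{equation}

Our only further hypothesis is that, for an exponent $p_0>3$ and all small $\ep$,
\begin{equation}\label{eq:H}\tag{H}
\|A_\ep^0-\nabla\phi_\ep^0\|_{p_0}\le C.
\end{equation}
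The standing assumption of \cite{Rom26} is that $\rho_\ep^2$ has small mean oscillation on balls of radius at most some $r_0>0$, namely
\begin{equation}\label{eq:BMO}
[\rho_\ep^2]_{BMO_{r_0}(\Omega)}\le\delta_0/2,
\end{equation}
with $\delta_0$ as in Lemma~\ref{lem:BW} below. It implies \eqref{eq:H}, as we recall in Section~\ref{sec:profile}.

\begin{theorem}\label{thm:existence}
Let $\alpha\in(0,\frac14)$ and assume \eqref{eq:H} with $p_0>\frac3{1-\alpha}$. There is $\ep_0>0$ such that, whenever $\ep<\ep_0$ and $h_\ex\le\ep^{-\alpha}$, the functional $\GL$ has a local minimizer $(\uu,\A)$ in $H^1(\Omega,\CC)\times[A_\ex+H_{\curl}]$ for which $\uu$ has no zeros. With $(u,A)$ as in \eqref{eq:change}, the following hold as $\ep\to0$.
\begin{enumerate}[label=\textnormal{\bfseries(\alph*)},leftmargin=*,itemsep=4pt]
\item $0\le\GL(\rho_\ep\phase,h_\ex A_\ep^0)-\GL(\uu,\A)=o(1)$.
\item $\|1-|u|\|_\infty$ and $\||\uu|-\rho_\ep\|_\infty$ tend to zero.
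\item $\FO(u,A)\le C\ep^{1+\delta}$ for some fixed $\delta>0$.
\item $\mu(u,A)$ and $\mu(\rho_\ep^{-1}\uu,\A)$ tend to zero in $C_T^{0,1}(\Omega,\R^3)^*$.
\item In a suitable gauge, $\inf_\theta\|u-e^{i\theta}\|_{H^1(\Omega)}+\|A\|_{\Hd}=o(1)$.
\item In the same gauge, $\inf_\theta\|\rho_\ep^{-1}\uu-e^{i\theta}\phase\|_{H^1(\Omega)}+\|\A-h_\ex A_\ep^0\|_{\Hd}=o(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Rom26}, which assumes \eqref{eq:BMO} with $p_0>\frac3{1-3\alpha}$. The exponent $\frac3{1-\alpha}$ is the one proposed as the natural threshold in \cite[Remark 3.1]{Rom26}.
\end{remark}

\begin{theorem}\label{thm:uniqueness}
Let $\alpha\in(0,1)$ and assume \eqref{eq:H} with $p_0>\frac3{1-\alpha}$. There are $c_0,\ep_0>0$ such that, whenever $\ep<\ep_0$ and $h_\ex\le\ep^{-\alpha}$, any two critical points of $\GL$ satisfying $\FO(u,A)\le c_0\ep$ are gauge equivalent.
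\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{Rom26}, which concerns local minimizers. By \textnormal{(c)}, it applies to the solution given by Theorem~\ref{thm:existence}.
\end{remark}

The proof of Theorem~\ref{thm:existence} rests on the following identity, valid for any $u=v+iw$:
\begin{equation}\label{eq:identity}
j(u,A)+A=\nabla\big((2-v)w\big)+(1-|u|^2)(A-\nabla w)-|u-1|^2\nabla w.
\end{equation}
In the energy, the left-hand side is integrated against the Meissner current, which is orthogonal to gradients. The first term therefore disappears. The second is small because of the potential, and the third because of the Sobolev inequality. This replaces both vorticity estimates of \cite{Rom26}, and it yields (c) before anything is known about the zeros of $u$.

For Theorem~\ref{thm:uniqueness} we subtract the equations of the two solutions. The point is that their superfluid velocities are bounded by that of the Meissner state plus a function that is small in $L^3$. This removes the elliptic estimate for a perturbed weight and the iteration of midpoints used in \cite{Rom26}.

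We retain from the earlier works the constrained minimization, the energy splitting and the classical clearing-out argument, and we prove each of them below. Apart from textbook facts, the only results we quote are the linear estimates in Lemmas~\ref{lem:divcurl}--\ref{lem:BW}. The last of these serves only to deduce \eqref{eq:H} from \eqref{eq:BMO}.

\section{Preliminaries}

This section gathers standard material on gauges, on the Meissner state and on critical points. It ends with the main estimate, Proposition~\ref{prop:key}. From now on we abbreviate
\[
\rho=\rho_\ep,\qquad h=h_\ex,\qquad V=h(A_\ep^0-\nabla\phi_\ep^0).
\]

\subsection{Gauge choices}

Given $A\in H_{\curl}$, the Biot--Savart law provides $A'\in\Hd$ with the same curl. Then $A-A'=\nabla\Phi$ with $\Phi\in H^2_\loc(\R^3)$, so a gauge transformation achieves $A\in\Hd$.

A potential $\A$ is in the \emph{Coulomb gauge} if $\diver\A=0$ in $\Omega$ and $\A\cdot\nu=0$ on $\partial\Omega$. This is achieved by subtracting $\nabla\Phi$, where $\Phi$ is an $H^2$ extension of a solution of $\Delta\Phi=\diver\A$ in $\Omega$, $\partial_\nu\Phi=\A\cdot\nu$ on $\partial\Omega$.

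\subsection{Some classical estimates}

Set $\|f\|_{H^1_\ep}^2=\|\nabla f\|_2^2+\ep^{-2}\|f\|_2^2$. Then
\begin{equation}\label{eq:interp}
\|f\|_q\le C\ep^{\frac3q-\frac12}\|f\|_{H^1_\ep}\qquad\text{for }2\le q\le6.
\end{equation}
This is obvious for $q=2$, follows from the Sobolev inequality for $q=6$, and follows from H\"older's inequality in between.

\begin{lemmaA}[{\cite[Section 3]{AS13}}]\label{lem:divcurl}
If $\A\in H^1(\Omega,\R^3)$ is in the Coulomb gauge and $\curl\A\in L^6(\Omega)$, then $\|\A\|_{W^{1,6}(\Omega)}\le C\|\curl\A\|_6$.
\end{lemmaA}

\begin{lemmaA}[{\cite{Ste80}, \cite[Section 3.1]{Lun95}}]\label{lem:neumann}
Let $v\in H^1(\Omega)$ be a weak solution of $-\Delta v=f$ in $\Omega$, $\partial_\nu v=0$ on $\partial\Omega$. If $f\in L^q(\Omega)$ with $2\le q<\infty$, then $v\in W^{2,q}(\Omega)$. If $f$ is bounded, then
\[
\|\nabla v\|_\infty\le C\big(r\|f\|_\infty+r^{-1}\|v\|_\infty\big)\qquad\text{for }0<r\le1.
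\]
\end{lemmaA}

The last inequality is the gradient part of the sup-norm resolvent estimate for the Neumann Laplacian, with spectral parameter of order $r^{-2}$.

\begin{lemmaA}[\cite{BW05}]\label{lem:BW}
Given $p_0\in(2,\infty)$ and $r_0>0$, there are $\delta_0,C>0$ with the following property. Let $b\le\omega\le1$ satisfy $[\omega]_{BMO_{r_0}(\Omega)}\le\delta_0$, and let $X\in L^{p_0}(\Omega,\R^3)$. If $\psi\in H^1(\Omega)$ and $\int_\Omega\omega(X-\nabla\psi)\cdot\nabla\zeta=0$ for all $\zeta\in H^1(\Omega)$, then $\|\nabla\psi\|_{p_0}\le C\|X\|_{p_0}$.
\end{lemmaA}

We use Lemma~\ref{lem:divcurl} in the following form.

\begin{lemma}\label{lem:bounded}
Let $\A\in A_\ex+H_{\curl}$ be in the Coulomb gauge, and suppose that $\curl(\curl\A-H_\ex)=J\chi_\Omega$ in $\R^3$ with $J\in L^2(\Omega)$. Then $\|\A\|_\infty\le C(\|J\|_2+h)$.
\end{lemma}

\begin{proof}
The field $G=\curl\A-H_\ex\in L^2(\R^3)$ is divergence free, so $\|\nabla G\|_{L^2(\R^3)}=\|J\|_2$ by Plancherel's theorem. Hence $\|\curl\A\|_6\le C(\|J\|_2+h)$. Now use Lemma~\ref{lem:divcurl} and $W^{1,6}(\Omega)\subset L^\infty(\Omega)$.
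\end{proof}

\subsection{Properties of the pinning profile and of the Meissner state}\label{sec:profile}

Testing \eqref{eq:rho} with $(\rho-1)_+$ and $(\sqrt b-\rho)_+$, and then applying Lemma~\ref{lem:neumann} with $r=\ep$, we get
\begin{equation}\label{eq:rhobounds}
b\le\rho^2\le1,\qquad\|\nabla\rho\|_\infty\le C/\ep.
\end{equation}
Comparison with $(A_{0,\ex},0)$ in \eqref{eq:london} gives
\begin{equation}\label{eq:V2}
\|V\|_2\le Ch,\qquad\|A_\ep^0\|_6\le C.
\end{equation}
The Euler--Lagrange equations of \eqref{eq:london} are
\begin{align}
\int_\Omega\rho^2V\cdot\nabla\zeta&=0&&\text{for all }\zeta\in H^1(\Omega),\label{eq:orth}\\
\int_{\R^3}(h\curl A_\ep^0-H_\ex)\cdot\curl B&=-\int_\Omega\rho^2V\cdot B&&\text{for all }B\in H_{\curl}.\label{eq:EL}
\end{align}
The second is first obtained for $B\in\Hd$, and extends to $H_{\curl}$ by \eqref{eq:orth}.

Let us check that \eqref{eq:BMO} implies \eqref{eq:H}. Write $V=X-\nabla\psi$, where $X$ is $hA_\ep^0$ put in the Coulomb gauge. By \eqref{eq:EL}, \eqref{eq:V2} and Lemma~\ref{lem:bounded}, we have $\|X\|_\infty\le Ch$. Then \eqref{eq:orth} and Lemma~\ref{lem:BW} give $\|V\|_{p_0}\le Ch$, which is \eqref{eq:H}.

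We assume \eqref{eq:H} from here on. Together with \eqref{eq:V2}, it gives
\begin{equation}\label{eq:phi3}
\|\nabla\phi_\ep^0\|_3\le C.
\end{equation}
In particular, multiplication by $\rho e^{ih\phi_\ep^0}$ is an isomorphism of $H^1(\Omega,\CC)$. We may therefore use $(u,A)\in H^1(\Omega,\CC)\times H_{\curl}$ as the unknown. In these variables the decoupling of Lassoued and Mironescu \cite{LM99} reads
\begin{equation}\label{eq:LM}
\GL(\uu,\A)=E_\ep+\frac12\int_\Omega\Big(\rho^2|\nabla_{A+V}u|^2+\frac{\rho^4}{2\ep^2}(1-|u|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-H_\ex|^2,
\end{equation}
where $E_\ep$ does not depend on the configuration. Indeed,
\[
|\nabla_\A\uu|^2=\rho^2|\nabla_{A+V}u|^2+|\nabla\rho|^2-\nabla\rho\cdot\nabla\big(\rho(1-|u|^2)\big).
\]
By \eqref{eq:rho}, the integral of the last term cancels that of the cross term in the expansion of $\frac1{2\ep^2}\big((a_\ep-\rho^2)+\rho^2(1-|u|^2)\big)^2$.

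\subsection{Critical points of the Ginzburg--Landau energy}

The next statement combines the usual gradient bound with the clearing-out argument of \cite{BBH94,BBO01}. The proof follows the same lines as in \cite{Rom26}.

\begin{prop}[Clearing out]\label{prop:clearing}
Let $h\le1/\ep$, and let $(\uu,\A)$ be a critical point of $\GL$ with $\FO(u,A)\le1$. Then
\begin{equation}\label{eq:clearing}
0\le1-|u|\le C\big(\FO(u,A)/\ep\big)^{1/5}\quad\text{in }\overline\Omega.
\end{equation}
If $\A$ is in the Coulomb gauge, then $\uu\in C^1(\overline\Omega)$ and $\|\A\|_\infty+\|\nabla\uu\|_\infty\le C/\ep$.
\end{prop}

\begin{proof}
We may assume that $\A$ is in the Coulomb gauge. Let $m(t)=(1-1/t)_+$. Varying $u$ in \eqref{eq:LM} in the direction $m(|u|)u$ gives
\[
\int_\Omega\rho^2\Big(m(|u|)|\nabla_{A+V}u|^2+m'(|u|)|u|\,|\nabla|u||^2+\frac{\rho^2}{\ep^2}m(|u|)|u|^2(|u|^2-1)\Big)=0.
\]
All three terms are nonnegative, so $|u|\le1$.

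Varying $\A$ gives $\curl(\curl\A-H_\ex)=j(\uu,\A)\chi_\Omega$. The current $j(\uu,\A)=\rho^2(j(u,A)-|u|^2V)$ has $L^2$ norm at most $C(1+h)$, so $\|\A\|_\infty\le C/\ep$ by Lemma~\ref{lem:bounded}. The equation for $\uu$ is
\[
-\Delta\uu=\ep^{-2}\uu(a_\ep-|\uu|^2)-|\A|^2\uu-2i\A\cdot\nabla\uu\quad\text{in }\Omega,\qquad\partial_\nu\uu=0\quad\text{on }\partial\Omega.
\]
Lemma~\ref{lem:neumann} gives first $\uu\in H^2(\Omega)$, then $\uu\in W^{2,6}(\Omega)\subset C^1(\overline\Omega)$, and finally
\[
\|\nabla\uu\|_\infty\le Cr\big(\ep^{-2}+\ep^{-1}\|\nabla\uu\|_\infty\big)+Cr^{-1}.
\]
Taking $r=c\ep$ with $c$ small, we obtain $\|\nabla\uu\|_\infty\le C/\ep$.

By \eqref{eq:rhobounds}, the function $|u|=|\uu|/\rho$ is now $C/\ep$-Lipschitz. If $1-|u(x)|=k\in(0,1]$ at some $x\in\overline\Omega$, then $1-|u|\ge k/2$ on $\Omega\cap B(x,ck\ep)$. This set has measure comparable to $(k\ep)^3$. Hence $k^5\ep^3\le C\int_\Omega(1-|u|^2)^2\le C\ep^2\FO(u,A)$.
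\end{proof}

\subsection{Energy estimates}

Define the weighted free energy and the interaction term by
\begin{align*}
F(u,A)&=\frac12\int_\Omega\Big(\rho^2|\nabla_Au|^2+\frac{\rho^4}{2\ep^2}(1-|u|^2)^2\Big)+\frac12\int_{\R^3}|\curl A|^2,\\
I(u,A)&=\int_\Omega\rho^2V\cdot\big(j(u,A)+A\big)+\frac12\int_\Omega\rho^2|V|^2(1-|u|^2).
\end{align*}
We have $\FO\le b^{-2}F$. Since $V\in L^3(\Omega)$ and $H^1(\Omega)\subset L^6(\Omega)$, the functional $I$ is continuous on $H^1(\Omega,\CC)\times H^1(\Omega,\R^3)$.

In \eqref{eq:LM}, substitute $|\nabla_{A+V}u|^2=|\nabla_Au|^2-2V\cdot j(u,A)+|V|^2|u|^2$, and expand the field energy using \eqref{eq:EL} with $B=A$. The result is
\begin{equation}\label{eq:split}
\GL(\uu,\A)=\GL(\rho e^{ih\phi_\ep^0},hA_\ep^0)+F(u,A)-I(u,A).
\end{equation}
This is the splitting of \cite[Proposition 1.1]{DR26b}, without the integration by parts that introduces the vorticity.

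\begin{prop}[Interaction estimate]\label{prop:key}
Let $3<p\le\min\{p_0,4\}$ and $\sigma=\ep^{1-\frac3p}\|V\|_p$. Suppose that $u\in H^1(\Omega,\CC)$, $|u|\le1$, $A\in\Hd$ and $F=F(u,A)\le\ep$. Then
\begin{gather}
\inf_\theta\|u-e^{i\theta}\|_{H^1(\Omega)}+\|A\|_{\Hd}\le CF^{1/2},\label{eq:close}\\
|I(u,A)|\le C\sigma F+C\sigma^2(\ep F)^{1/2}.\label{eq:key}
\end{gather}
\end{prop}

\begin{proof}
Put $f=1-|u|^2$. We have $\|A\|_2\le C\|A\|_{\Hd}\le CF^{1/2}$. Since $|\nabla u|\le|\nabla_Au|+|A|$ and $|\nabla f|\le2|\nabla u|$, it follows that
\begin{equation}\label{eq:basic}
\|A\|_2+\|\nabla u\|_2+\|f\|_{H^1_\ep}\le CF^{1/2}.
\end{equation}
Multiplying $u$ by a constant of modulus one changes neither $F$ nor $I$. We may thus assume that the mean $\underline u$ of $u$ is real and nonnegative. Then $|1-\underline u|\le f+|u-\underline u|$ pointwise, and Poincar\'e's inequality gives $\|u-1\|_{H^1(\Omega)}\le CF^{1/2}$. This proves \eqref{eq:close}.

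Write $u=v+iw$. Then
\[
j(u,A)+A=v\nabla w-w\nabla v+fA=\nabla\big((2-v)w\big)-2(1-v)\nabla w+fA.
\]
As $2(1-v)=f+|u-1|^2$, this is \eqref{eq:identity}. The function $(2-v)w$ lies in $H^1(\Omega)$, so by \eqref{eq:orth} its gradient does not contribute to $I$. Define $q\in[4,6)$ by $\frac1q=\frac12-\frac1p$. H\"older's inequality and \eqref{eq:basic} give
\begin{equation}\label{eq:holder}
|I(u,A)|\le C\|V\|_p\big(\|f\|_q+\||u-1|^2\|_q\big)F^{1/2}+\|V\|_p^2\|f\|_{q/2}.
\end{equation}
Let $\beta=1-\frac3p=\frac3q-\frac12>0$. By \eqref{eq:interp} and \eqref{eq:basic},
\[
\|f\|_q\le C\ep^\beta F^{1/2},\qquad\|f\|_{q/2}\le C\ep^{2\beta+\frac12}F^{1/2}.
\]
Since $|u-1|\le2$, $2q\ge6$ and $F\le\ep$, the Sobolev inequality gives
\[
\||u-1|^2\|_q\le C\|u-1\|_6^{6/q}\le CF^{3/q}=CF^\beta F^{1/2}\le C\ep^\beta F^{1/2}.
\]
Inserting these three bounds in \eqref{eq:holder} yields \eqref{eq:key}.
\end{proof}

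\section{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $p=\min\{p_0,4\}$ and $\delta=4(1-\frac3p-\alpha)$. The assumptions $\alpha<\frac14$ and $p_0>\frac3{1-\alpha}$ say exactly that $\delta>0$. By \eqref{eq:H}, the number $\sigma$ of Proposition~\ref{prop:key} satisfies $\sigma\le C\ep^{\delta/4}$.

\step{1}{A constrained minimizer}
We minimize $\GL$ over the set $K=\{(u,A):F(u,A)\le\ep\}$, which contains $(1,0)$. Let $(u_n,A_n)$ be a minimizing sequence. After a gauge transformation, $A_n\in\Hd$. We may also assume $|u_n|\le1$. Indeed, replacing $u$ by $u/\max\{1,|u|\}$ does not increase $(1-|u|^2)^2$, nor $|\nabla_Bu|$ for any field $B$. It therefore increases neither $F$ nor, by \eqref{eq:LM}, $\GL$.

By \eqref{eq:close}, a subsequence converges to some $(u,A)$ weakly in $H^1(\Omega,\CC)\times\Hd$, strongly in $L^4(\Omega)$ and almost everywhere in $\Omega$. Then $A_nu_n\to Au$ and $Vu_n\to Vu$ in $L^2(\Omega)$, so the covariant gradients in $F$ and in \eqref{eq:LM} converge weakly in $L^2(\Omega)$. By lower semicontinuity, $(u,A)$ belongs to $K$ and minimizes $\GL$ there. It satisfies $|u|\le1$ and $A\in\Hd$.

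\step{2}{Energy estimate and local minimality}
Write $F=F(u,A)$ and $I=I(u,A)$. Comparing with $(1,0)$ in \eqref{eq:split} and using \eqref{eq:key}, we get
\[
F\le I\le C\sigma F+C\sigma^2(\ep F)^{1/2}.
\]
For small $\ep$ the term $C\sigma F$ can be absorbed, so $F\le C\sigma^4\ep$. Substituting back,
\begin{equation}\label{eq:small}
0\le F\le I\le C\sigma^4\ep\le C\ep^{1+\delta}.
\end{equation}
This proves (c) and, by \eqref{eq:split}, also (a).

For small $\ep$ we have $I<\ep$. By continuity, $I(u',A')<\ep$ for all $(u',A')$ in a neighborhood of $(u,A)$. If such a pair lies in $K$, its energy is at least that of $(u,A)$, by Step 1. If it does not, then
\[
F(u',A')-I(u',A')>0\ge F-I,
\]
and the same conclusion follows from \eqref{eq:split}. Hence $(\uu,\A)$ is a local minimizer of $\GL$.

\step{3}{The remaining properties}
Since $(\uu,\A)$ is a critical point, \eqref{eq:clearing} and (c) give $\|1-|u|\|_\infty\le C\ep^{\delta/5}$. As $|\uu|=\rho|u|$, this proves (b) and shows that $\uu$ has no zeros.

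Item (e) follows from \eqref{eq:close} and \eqref{eq:small}. So does (f), because $\A-hA_\ep^0=A$ and, by \eqref{eq:phi3} and the Sobolev inequality,
\[
\inf_\theta\|(u-e^{i\theta})e^{ih\phi_\ep^0}\|_{H^1(\Omega)}\le C\big(1+h\|\nabla\phi_\ep^0\|_3\big)\inf_\theta\|u-e^{i\theta}\|_{H^1(\Omega)}\le C\ep^{\frac12-\alpha}.
\]

For (d), let $X\in C_T^{0,1}(\Omega,\R^3)$ have norm at most one. Integrating by parts,
\[
\Big|\int_\Omega\mu(u,A)\cdot X\Big|=\Big|\int_\Omega\big(j(u,A)+A\big)\cdot\curl X\Big|\le C\big(\|\nabla_Au\|_2+\|A\|_2\big)\le CF^{1/2}.
\]
Moreover,
\[
j(\rho^{-1}\uu,\A)+\A=j(u,A)+A+(1-|u|^2)V+h\nabla\phi_\ep^0,
\]
and $\curl X$ is orthogonal to gradients. Thus the pairings of $\mu(\rho^{-1}\uu,\A)$ and $\mu(u,A)$ with $X$ differ by at most $C\|V\|_2\|1-|u|^2\|_2\le Ch\ep F^{1/2}=o(1)$. This proves (d).
\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
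Let $(\uu_k,\A_k)$, $k=1,2$, be critical points with $\FO(u_k,A_k)\le c_0\ep$, where $c_0\le1$. We put both in the Coulomb gauge. The constants below do not depend on $c_0$.

\step{1}{Modulus and velocity}
For $c_0$ small, Proposition~\ref{prop:clearing} shows that $\eta_k=|u_k|$ takes values in $[\frac34,1]$. Since $\Omega$ is simply connected, $\uu_k=\rho\eta_ke^{i\varphi_k}$ with $\eta_k$ and $\varphi_k$ Lipschitz. Set $Q_k=\A_k-\nabla\varphi_k$. Proposition~\ref{prop:clearing} and the identity $|\nabla_{A_k}u_k|^2=|\nabla\eta_k|^2+\eta_k^2|Q_k-V|^2$ give
\[
\|Q_k\|_\infty\le C/\ep,\qquad\|Q_k-V\|_2^2\le Cc_0\ep.
\]
The function $g_k=(|Q_k|-|V|)_+$ is bounded both by $|Q_k|$ and by $|Q_k-V|$. Therefore
\[
\|g_k\|_3^3\le\|g_k\|_\infty\|g_k\|_2^2\le Cc_0.
\]
Let $d=\eta_1-\eta_2$ and $\frac1q=\frac12-\frac1{p_0}$. From $|Q_k|\le|V|+g_k$, \eqref{eq:H} and \eqref{eq:interp}, we obtain
\begin{equation}\label{eq:form}
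\|dQ_k\|_2\le\|V\|_{p_0}\|d\|_q+\|g_k\|_3\|d\|_6\le C\big(\ep^{1-\frac3{p_0}-\alpha}+c_0^{1/3}\big)\|d\|_{H^1_\ep}.
\end{equation}

\step{2}{Subtracting the equations}
For $\uu=\rho\eta e^{i\varphi}$ and $Q=\A-\nabla\varphi$, formula \eqref{eq:LM} becomes
\[
\GL=E_\ep+\frac12\int_\Omega\Big(\rho^2|\nabla\eta|^2+\rho^2\eta^2|Q|^2+\frac{\rho^4}{2\ep^2}(1-\eta^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-H_\ex|^2.
\]
Put $B=\A_1-\A_2\in H_{\curl}$ and $P=Q_1-Q_2$. The derivative of $\GL$ at $(\eta_k,\varphi_k,\A_k)$ in the direction $(d,\varphi_1-\varphi_2,B)$ vanishes, that is,
\begin{multline*}
\int_\Omega\rho^2\Big(\nabla\eta_k\cdot\nabla d+\eta_k|Q_k|^2d+\eta_k^2Q_k\cdot P+\frac{\rho^2}{\ep^2}(\eta_k^3-\eta_k)d\Big)\\
+\int_{\R^3}(\curl\A_k-H_\ex)\cdot\curl B=0.
\end{multline*}
The difference of these two equations is
\[
\int_\Omega\rho^2\Big(|\nabla d|^2+\frac{\rho^2}{\ep^2}(\eta_1^2+\eta_1\eta_2+\eta_2^2-1)d^2+M\Big)+\int_{\R^3}|\curl B|^2=0,
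\]
where
\begin{align*}
M&=(\eta_1|Q_1|^2-\eta_2|Q_2|^2)d+(\eta_1^2Q_1-\eta_2^2Q_2)\cdot P\\
&=\eta_1^2|P|^2+d^2|Q_2|^2+d\,P\cdot\big(\eta_1Q_1+(2\eta_1+\eta_2)Q_2\big).
\end{align*}
Since $\frac34\le\eta_k\le1$, we have $\eta_1^2+\eta_1\eta_2+\eta_2^2-1\ge\frac{11}{16}$, and Young's inequality gives $M\ge\frac12|P|^2-Cd^2(|Q_1|^2+|Q_2|^2)$. Consequently,
\begin{equation}\label{eq:diff}
\|d\|_{H^1_\ep}^2+\|P\|_2^2+\|\curl B\|_{L^2(\R^3)}^2\le C\big(\|dQ_1\|_2^2+\|dQ_2\|_2^2\big).
\end{equation}

\step{3}{Conclusion}
By assumption, $1-\frac3{p_0}-\alpha>0$. If $c_0$ and $\ep$ are small, \eqref{eq:form} bounds the right-hand side of \eqref{eq:diff} by $\frac12\|d\|_{H^1_\ep}^2$. Hence $d=0$, $P=0$ and $\curl B=0$. The last equality gives $B=\nabla\Phi$ with $\Phi\in H^2_\loc(\R^3)$, and $P=0$ then says that $\varphi_1-\varphi_2-\Phi$ is constant in $\Omega$. Adding this constant to $\Phi$, we obtain $(\uu_1,\A_1)=(\uu_2e^{i\Phi},\A_2+\nabla\Phi)$.
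\end{proof}

\end{document}
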